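\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\TB}{\operatorname{TB}}
\newcommand{\tb}{\operatorname{tb}}
\numberwithin{equation}{section}

\title{Doubled knots and positive braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\nu$ be an additive knot invariant with integer values that gives a lower bound for the smooth 4--genus, sharp on positive torus knots. Livingston and Naik showed that its value on the $t$--twisted positive double of a knot $K$ is $1$ up to a threshold $t_K$ and $0$ afterwards, and that $\TB(K)\le t_K<-\TB(-K)$. We give a short proof directly from the properties of $\nu$. The main step is to pull the two edges of the doubling band apart. If $K$ is drawn as a positive plat with $k$ crossings, this changes $k$ crossings of the double and leaves a positive braid knot of genus $k+1$.
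\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about the Ozsv\'ath--Szab\'o invariant $\tau$~\cite{os} and the Rasmussen invariant $s$~\cite{ra} follows from three properties that they share once $s$ is rescaled. Throughout, $\nu$ is an integer-valued knot invariant with these properties: (1)~$\nu(K\# J)=\nu(K)+\nu(J)$, (2)~$|\nu(K)|\le g_4(K)$, and (3)~$\nu(T_{p,q})=(p-1)(q-1)/2$ for coprime $p,q>0$. Livingston and Naik~\cite{ln} described how every such invariant behaves on twisted doubles. The threshold they found has since been studied by Hedden~\cite{he}, Park~\cite{pa}, Kim--Lee~\cite{kl} and Lewark--Zibrowius~\cite{lz}. This note gives a simpler proof of their results on doubles, Theorems~\ref{thm1} and~\ref{thm2} below. Their separate realization theorem for Seifert forms is not considered.

Write $A(K,t)$ for an annulus with core $K$ and framing $t$. Plumbing a positive or negative Hopf band across it gives a surface whose boundary is the double $D_\pm(K,t)$; the Hopf band supplies the clasp. Doubles are reversible, so we may orient them as convenient. If $-K$ denotes the reversed mirror image of $K$, then $D_-(K,t)=-D_+(-K,-t)$.

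\begin{theorem}[Livingston--Naik]\label{thm1}
At most one of $\nu(D_+(K,t))$ and $\nu(D_-(K,t))$ is nonzero.
\end{theorem}

Call a generic knot diagram in the $xy$--plane a \emph{front} if the strand of smaller slope is on top at every crossing. Its \emph{left} and \emph{right cusps} are the local minima and maxima of $x$. A front $F$ with writhe $w$ and $c$ right cusps has $\tb(F)=w-c$, and the Thurston--Bennequin number $\TB(K)$ is the largest value of $\tb$ on fronts of $K$. (In~\cite{ln} the slopes at crossings are $\pm1$, which a local isotopy preserving $x$ arranges.) The main theorem is the following.

\begin{theorem}[Livingston--Naik]\label{thm2}
Every knot $K$ has an integer $t_K$ with $\TB(K)\le t_K<-\TB(-K)$ such that $\nu(D_+(K,t))$ equals $1$ when $t\le t_K$ and $0$ when $t>t_K$.
\end{theorem}

Taking mirror images gives the corresponding statement for $D_-$.

The difficulty lies in showing that $\nu(D_+(K,\TB(K)))=1$. The proof in~\cite{ln} relies for this on Rudolph~\cite{ru3} and Livingston~\cite{liv}. One converts the front to a rectangular diagram, places that on the fiber surface of a torus knot with the right framing, finds a Hopf band on the fiber that crosses it once, and applies a theorem on subsurfaces of fibers. Cavallo and Collari~\cite{cc} extend this method to links. One can instead isotope the double to a closed braid and use the slice-Bennequin inequality~\cite{ru2,liv}. The braid then comes from Rudolph's fence diagrams and band generators~\cite{ru1}, or from braiding a transverse push-off of the Legendrian double; compare~\cite{am,pl,sh}. We replace these constructions by a single translation, during which the knot is allowed to pass through itself.

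\begin{theorem}\label{thm3}
Let $F$ be a front of $K$ with $c$ right cusps. For some $k\ge0$, there are $k$ crossing changes that turn $D_+(K,\tb(F))$ into the closure of a positive braid word with $2c$ strands and $2k+2c+1$ letters.
\end{theorem}

This braid closure has $\nu\ge k+1$, and each crossing change costs at most~$1$, so the double has $\nu\ge1$.

Several ingredients are borrowed, although we include their proofs. Corollary~\ref{cor} is due to Livingston~\cite[Corollaries 3 and 7]{liv}, and its second part follows an argument of Rudolph~\cite{ru2}. Livingston also computed $\tau$ for individual knots by changing crossings to reach a positive braid. The comparison of $D_+$ with $D_-$ is a band modification in the sense of~\cite{ln}, and positive plats with framing $w-c$ appear in~\cite{ru1}. Apart from one letter, our braid word is the one that Couture and Perron~\cite{cp} associate to a divide (see also~\cite{fpst}), and changing one crossing per double point recalls A'Campo's unknotting of divide knots~\cite{ac}. What appears to be new is the observation that such crossing changes lead from this braid to the double.

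\section{Saddle moves and 4--genus}

A \emph{saddle move} on an oriented link is surgery along one band, compatible with the orientation. The oriented smoothing of a crossing is an example. In particular, so is deleting or inserting a letter in a braid word.

\begin{lemma}\label{lem}
If knots $J$ and $J'$ are related by $m$ saddle moves, then $|\nu(J)-\nu(J')|\le m/2$.
\end{lemma}

\begin{proof}
The moves trace out a connected cobordism of Euler characteristic $-m$, so $g_4(J\#-J')\le m/2$. Also $\nu(-J')=-\nu(J')$, because $J'\#-J'$ is slice. Now apply (1) and (2).
\end{proof}

\begin{corollary}\label{cor}
{\rm(a)} If changing a positive crossing of a knot $J_+$ gives $J_-$, then $0\le\nu(J_+)-\nu(J_-)\le1$.

{\rm(b)} If a knot $P$ is the closure of a positive braid word with $n\ge 2$ strands and $\ell$ letters, then $2\nu(P)\ge\ell-n+1$.
\end{corollary}

\begin{proof}
(a) Smoothing the crossing in either knot gives the same link, which proves the upper bound. For the lower bound, regard the crossing as $\sigma_1$ and replace it by a 3--strand braid whose third strand is closed up beside it. The word $\sigma_1^{-1}\sigma_2\sigma_1\sigma_2=\sigma_2\sigma_1$ gives $J_+$, and the word $\sigma_1^{-1}\sigma_2\sigma_2\sigma_2$ gives $J_-\#T_{2,3}$. These words differ in one letter, hence by two saddle moves. Thus $\nu(J_+)\ge\nu(J_-\#T_{2,3})-1=\nu(J_-)$.

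(b) Choose $q\ge\ell$ coprime to $n$. The knot $T_{n,q}$ is the closure of $(\sigma_1\cdots\sigma_{n-1})^q$. Keeping one suitable letter from each of the first $\ell$ factors and deleting all the rest leaves the given word. Therefore
\[
2\nu(P)\ge(n-1)(q-1)-\bigl(q(n-1)-\ell\bigr)=\ell-n+1.\qedhere
\]
\end{proof}

\section{The invariants of doubles}

Here we deduce Theorems~\ref{thm1} and~\ref{thm2}. Theorem~\ref{thm3}, which does not involve $\nu$, is proved in Section~\ref{braid}. One sign rule is used in both sections: when the edges of a band run in opposite directions, a left-handed half twist makes a \emph{positive} crossing between them.

\medskip
\noindent\textbf{Theorem~\ref{thm1}.} \textsl{At most one of $\nu(D_+(K,t))$ and $\nu(D_-(K,t))$ is nonzero.}

\begin{proof}
Changing one crossing of the clasp unknots a double, and this crossing is positive for $D_+$ and negative for $D_-$. Smoothing it instead gives $\partial A(K,t)$ in both cases. Corollary~\ref{cor}(a) and Lemma~\ref{lem} therefore give
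\begin{equation}\label{chain}
\nu(D_-(K,t))\le0\le\nu(D_+(K,t))\le\nu(D_-(K,t))+1.
\end{equation}
Since the values are integers, one of them is $0$.
\end{proof}

\noindent\textbf{Theorem~\ref{thm2}.} \textsl{Every knot $K$ has an integer $t_K$ with $\TB(K)\le t_K<-\TB(-K)$ such that $\nu(D_+(K,t))$ equals $1$ when $t\le t_K$ and $0$ when $t>t_K$.}

\begin{proof}
Put $f(t)=\nu(D_+(K,t))$. By~\eqref{chain}, $f$ takes values in $\{0,1\}$. The band of $D_+(K,t)$ is that of $D_+(K,t+1)$ with an extra left-handed full twist. Changing one of the two positive crossings of this twist removes it, so $f(t)\ge f(t+1)$.

Apply Theorem~\ref{thm3} to a front realizing $\TB(K)$, and call the resulting braid closure $P$. By the two parts of Corollary~\ref{cor},
\[
f(\TB(K))\ \ge\ \nu(P)-k\ \ge\ \frac{(2k+2c+1)-2c+1}{2}-k\ =\ 1.
\]
The same argument applies to $-K$. So for $t=-\TB(-K)$ we have $\nu(D_-(K,t))=-\nu(D_+(-K,-t))=-1$, and~\eqref{chain} gives $f(t)=0$. The largest integer at which $f$ equals $1$ is the required $t_K$.
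\end{proof}

\noindent\textbf{Remark.} If $\nu$ is allowed real values, as in~\cite{cc}, the same proof shows that $f$ is non-increasing, equals $1$ for $t\le\TB(K)$, and equals $0$ for $t\ge-\TB(-K)$.

\section{The positive braid}\label{braid}

It remains to prove the geometric statement.

\medskip
\noindent\textbf{Theorem~\ref{thm3}.} \textsl{Let $F$ be a front of $K$ with $c$ right cusps. For some $k\ge0$, there are $k$ crossing changes that turn $D_+(K,\tb(F))$ into the closure of a positive braid word with $2c$ strands and $2k+2c+1$ letters.}

\begin{proof}
\emph{Drawing the knot.} After a small perturbation of $F$, pull each left cusp to the far left, and each right cusp to the far right, along disjoint thin horizontal fingers. Let the fingers pass over strands of positive slope and under strands of negative slope. Only second Reidemeister moves occur, so the result is a front of $K$ with the same writhe $w$ and the same $c$. It is a plat: a $2c$--strand braid $B$, say in $0\le x\le1$, with strands $2j-1$ and $2j$ joined by a cap at each end, for $1\le j\le c$. By the rule on slopes, $B$ read from left to right is a positive word $\beta$. Let $k$ be its length.

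Let the $z$--axis point toward the reader. Place $K$ in the plane $z=0$, except that each overpass rises to $z=1$ at its crossing.

\emph{Drawing the double.} Sweep $K$ a small distance $h$ in the $z$--direction. This traces out an annulus with framing $w$, made of $2c$ strips along the strands of $B$ and $2c$ bands along the caps. Give each of these bands a left-handed half twist. The annulus becomes $A(K,w-c)$.

Next narrow the first band on the left and put a copy beside it, displaced in the $z$--direction and joining the same two strips. Repeating a half-twisted band in this way is the usual plumbing of a positive Hopf band, which here consists of the two bands and the ends of the two strips. The boundary of the new surface is therefore $D_+(K,w-c)=D_+(K,\tb(F))$.

This boundary consists of $B$, its translate $B_h=B+(0,0,h)$, and end arcs lying in $x\le0$ and $x\ge1$. Because of the half twists, every end arc joins $B$ to $B_h$. So we can orient the knot to run rightward on all of $B_h$ and leftward on all of $B$. Seen along the $x$--axis, each half-twisted band makes one crossing between strands $2j-1$ and $2j$, and this crossing is positive by the sign rule. Thus the end arcs form the braid $\alpha=\sigma_1\sigma_3\cdots\sigma_{2c-1}$ on the right and the braid $\sigma_1\alpha$ on the left.

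\emph{Pulling the edges apart.} Now discard the surface and let $h$ grow large, stretching the end arcs in the $z$--direction. A point of $B_h$ can meet a point of $B$ only above a crossing of the diagram, and only when $h=1$. At that moment the underpass of $B_h$ moves through the overpass of $B$. So the knot undergoes exactly $k$ crossing changes.

For large $h$ the knot is a closed $2c$--strand braid running around four walls of a box, with $B_h$ on the near wall and $B$ on the far wall. The sign of a crossing does not change when both strands are reversed or when it is viewed from behind. Hence the far wall reads $\overline\beta$, the positive word $\beta$ with its letters in reverse order. Going once around the box we read
\[
\underbrace{\sigma_1\alpha}_{\text{left}}\ \underbrace{\beta}_{\text{near}}\ \underbrace{\alpha}_{\text{right}}\ \underbrace{\overline\beta}_{\text{far}},
\]
a positive word with $(c+1)+k+c+k$ letters.
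\end{proof}

\noindent\textbf{Example.} For $c=1$ and $\beta=\sigma_1^k$ the plat is an unknot $U$ with $\tb=-k-1$, and the construction turns the twist knot $D_+(U,-k-1)$ into $T_{2,2k+3}$. For $c=2$ and $\beta=\sigma_2^3$ the plat is the right-handed trefoil with $\tb=1$. Three crossing changes turn $D_+(T_{2,3},1)$ into the closure of $\sigma_1^2\sigma_3\sigma_2^3\sigma_1\sigma_3\sigma_2^3$, which has $\nu\ge4$. Hence $\nu(D_+(T_{2,3},1))=1$.

\end{document}
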